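\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Collinear points in discrete hypersurfaces: a short proof]
{A short proof that large subsets of discrete hypersurfaces contain many
collinear points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2015 J.~Moreira and F.~K.~Richter extended the collinearity theorems of
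L.~T.~Ramsey and C.~Pomerance from the plane to every dimension, as follows.
\begin{theorem}
If $A\subset\Z^d$ has positive upper Banach density and $f:\Z^d\to\Z^{d+1}$
is Lipschitz, then for every $k$ there are $k$ points of $A$ which $f$ maps
into one line.
\end{theorem}
Their argument passes to a continuous limit and applies the differentiation
theorems of Rademacher and Lebesgue. We give a short finite proof, which uses
only the pigeonhole principle and the Cauchy--Schwarz inequality. It also
provides an explicit bound for the finitistic form of the theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

A recurring theme of Ramsey theory is that a mild restriction on the gaps of a
sequence forces exact patterns to occur in it. In $\Z$ the classical pattern is
an arithmetic progression. For sequences in $\Z^2$ the appropriate pattern is a
set of collinear points, as L.~T.~Ramsey showed in 1977.

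\begin{Theorem}[{\cite[Lemma 1]{Ramsey77}}]\label{theorem:Ramsey}
If $\vec u_1,\vec u_2,\ldots\in\Z^2$ and
$\sup_i\|\vec u_{i+1}-\vec u_i\|_2<\infty$, then for every $k\in\N$ some line
contains $\vec u_i$ for at least $k$ indices $i$.
\end{Theorem}

The case of north-east paths, whose steps are $(1,0)$ and $(0,1)$, had been
posed as a problem by T.~C.~Brown and solved by P.~L.~Montgomery
\cite{Montgomery72}. Theorem~\ref{theorem:Ramsey} resembles van der Waerden's
theorem, and C.~Pomerance found the corresponding counterpart of Szemer\'edi's
theorem.

\begin{Theorem}[\cite{Pomerance80}]\label{theorem:Pomerance}
The conclusion of Theorem~\ref{theorem:Ramsey} holds under the weaker
hypothesis
\[
\liminf_{m\to\infty}\frac1m\sum_{i=1}^m\|\vec u_{i+1}-\vec u_i\|_2<\infty .
\]
\end{Theorem}

Both statements fail in $\Z^3$. The first counterexample is due to
J.~L.~Gerver and Ramsey \cite{GR79}, and S.~Cambie and E.~Kalviainen
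\cite{CK26} recently found one without even three collinear points.
J.~Moreira and F.~K.~Richter showed that the phenomenon does persist in every
dimension if the codimension is kept equal to one.

\begin{Maintheorem}[Moreira--Richter \cite{MR16}]\label{theorem:A}
Let $d,k\in\N$. For every Lipschitz map $f:\Z^d\to\Z^{d+1}$ and every
$A\subset\Z^d$ of positive upper Banach density, there is a $k$-element set
$X\subset A$ whose image $f(X)$ lies on a line.
\end{Maintheorem}

For $d=1$ this is equivalent to Theorem~\ref{theorem:Pomerance}; see
\cite[Section 2]{MR16}. The only earlier proof of Theorem~\ref{theorem:A} that
we know of is the original one. It extracts a uniform limit of rescalings of
$f$ and a weak limit of rescalings of $1_A$, studies them with Rademacher's
theorem and Lebesgue's differentiation theorem, and transfers the outcome back
to the lattice. The purpose of this note is to give a short proof which needs
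none of these steps. It is self-contained, and in particular it uses neither
Theorem~\ref{theorem:Ramsey} nor Theorem~\ref{theorem:Pomerance}.

Section~\ref{section:finite} states the quantitative form of
Theorem~\ref{theorem:A} that we prove. Section~\ref{section:outline} describes
the strategy, states the key step (Lemma~\ref{lemma:tube}) and identifies the
ideas taken from earlier work. That lemma is proved in
Section~\ref{section:tube}, and the theorem is deduced from it in
Section~\ref{section:conclusion}.

\section{A Finitistic Formulation of the Main Theorem}\label{section:finite}

We write $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. The Euclidean and maximum
norms are $\|\cdot\|_2$ and $\|\cdot\|_\infty$, so that
$\|\cdot\|_\infty\leq\|\cdot\|_2$. A map $f$ is \textsl{$M$-Lipschitz} if
$\|f(\vec x)-f(\vec y)\|_2\leq M\|\vec x-\vec y\|_2$ for all $\vec x,\vec y$.
By rounding up we may always take $M\in\N$. A \textsl{cube of side $n$} is a
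set $\vec z+[n]^d$ with $\vec z\in\Z^d$, and the \textsl{upper Banach density}
of $A\subset\Z^d$ is
\[
d^*(A)=\limsup_{L\to\infty}\ \max_{\vec z\in\Z^d}
\frac{\big|A\cap(\vec z+[L]^d)\big|}{L^d}.
\]

\begin{Theorem}\label{theorem:finite}
For all $d,M\in\N$ there is a constant $C$ with the following property. Let
$k,L\in\N$ and $0<\delta\leq1$ satisfy
\begin{equation}\label{equation:bound}
L\geq(2k/\delta)^{Ck^{2d+2}/\delta^{2d+3}} .
\end{equation}
If $f:\Z^d\to\Z^{d+1}$ is $M$-Lipschitz and $A\subset[L]^d$ has at least
$\delta L^d$ elements, then $f$ maps some $k$ elements of $A$ into one line.
\end{Theorem}

Theorem~\ref{theorem:A} follows at once. Indeed, if $\delta=d^*(A)/2>0$, then
there are arbitrarily large cubes $\vec z+[L]^d$ containing at least
$\delta L^d$ points of $A$, and we apply Theorem~\ref{theorem:finite} to the
set $(A-\vec z)\cap[L]^d$ and the map $\vec x\mapsto f(\vec x+\vec z)$.

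\begin{Remark}
The finitistic statement appears in \cite[Section 2]{MR16}, with no bound on
$L$. For $d=\delta=1$ and fixed $M$, the right side of \eqref{equation:bound}
is $\exp(O(k^4\log 2k))$. In the special case of north-east paths better bounds
are known: $\exp(O(k^4))$ by Gerver and Ramsey \cite{GR79}, and $\exp(O(k^2))$
by S.~Korsky \cite{Korsky26}. Korsky also constructs north-east paths of length
$\exp(\Omega(k^{1/3}))$ without $k$ collinear points. Thus, for $d=1$, a bound
exponential in a power of $k$ is unavoidable.
\end{Remark}

\section{Outline of the Proof of Theorem~\ref{theorem:A}}
\label{section:outline}

From now on $d,M,k,\delta,L,f$ and $A$ are as in Theorem~\ref{theorem:finite}.
Put
\begin{equation}\label{equation:parameters}
\eta=\frac{\delta}{2^{d+1}},\qquad
N=\left\lceil\frac{7^{d+1}(d+1)^dM^dk}{\eta}\right\rceil,\qquad
R=N^{d+1},\qquad
s=\left\lceil\frac{R^2}{\eta}\right\rceil .
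\end{equation}
Then $R=O\big((k/\delta)^{d+1}\big)$ and $s=O(k^{2d+2}/\delta^{2d+3})$, with
implied constants depending only on $d$ and $M$. For a suitable $C$, condition
\eqref{equation:bound} therefore gives $L\geq R^s$. This is all that we use
about $L$.

\begin{Definition}\label{definition:cylinder}
A \textsl{cylinder of radius $r\in\N$} is a set of the form
\[
K(\vec c,\vec u,r)=\big\{\vec y\in\Z^{d+1}:
\|\vec y-\vec c-t\vec u\|_\infty\leq r\text{ for some real }t\in[0,Rr]\big\},
\]
where $\vec c,\vec u\in\R^{d+1}$ and $\|\vec u\|_\infty=1$.
\end{Definition}

We will see that any cylinder of radius $r$ can be covered by $O(N^dr^d)$
lines. The next lemma supplies a cylinder into which $f$ sends at least a
constant times $\eta N^{d+1}r^d$ points of $A$. The spare factor $N$ then
yields the theorem.

\begin{Lemma}\label{lemma:tube}
There are $w\in\N$ and $Y\subset A$ with $|Y|\geq\eta Rw^d$ such that $f(Y)$
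is contained in a cylinder of radius $(d+1)Mw$.
\end{Lemma}

The plan of finding a well populated cylinder and covering it by lines comes
from Ramsey \cite{Ramsey77} and Pomerance \cite{Pomerance80}. As in
\cite{MR16}, the direction of the lines is chosen by Dirichlet approximation.
We depart from \cite{MR16} in the order of the choices. There the direction of
the cylinder is fixed first and has to serve for arbitrarily thin cylinders,
which is what calls for a limit object and its derivative. However, Dirichlet's
bound on the denominator is the same for all directions. We may therefore fix
the ratio $R$ of length to radius in advance and accept whichever direction
turns up. It is then enough to follow $f$ along the first coordinate axis at a
single scale, and it does no harm if its slope there is zero.

We find that scale by combining the pigeonhole principle with convexity. This
is the standard mechanism of quantitative, or coarse, differentiation
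\cite{BJLPS99,Matousek99,EFW12} and of energy increment arguments. For
north-east paths, Korsky \cite{Korsky26} uses a related increment argument on
the slope. Here we add the density of $A$ to the energy, so that one extremal
choice produces a box on which $A$ is dense and $f$ is almost straight.

\section{Deducing Lemma~\ref{lemma:tube} from a Variance Identity}
\label{section:tube}

Let $\vec e=(1,0,\dots,0)\in\Z^d$. Define the \textsl{slope} and the
\textsl{energy} of a finite non-empty set $B\subset\Z^d$ by
\[
\vec v(B)=\frac1{|B|}\sum_{\vec x\in B}\big(f(\vec x+\vec e)-f(\vec x)\big),
\qquad
\Phi(B)=\frac{|A\cap B|}{|B|}+\frac{\eta}{M^2}\|\vec v(B)\|_2^2 .
\]
Since $\|\vec v(B)\|_2\leq M$, the second term of $\Phi(B)$ lies in $[0,\eta]$.
If $B$ is partitioned into sets $B_1,\dots,B_m$ of equal size, then the density
$|A\cap B|/|B|$ and the slope $\vec v(B)$ are the averages of the corresponding
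quantities for the $B_j$. Expanding the squares gives
\begin{equation}\label{equation:variance}
\frac1m\sum_{j=1}^m\Phi(B_j)-\Phi(B)
=\frac{\eta}{mM^2}\sum_{j=1}^m\|\vec v(B_j)-\vec v(B)\|_2^2 .
\end{equation}
In particular, $\Phi(B_j)\geq\Phi(B)$ for some $j$.

\begin{proof}[Proof of Lemma~\ref{lemma:tube}]
First we choose the scale. For $0\leq i\leq s$ let $\phi_i$ be the largest
energy of a cube of side $n=R^i$. The maximum exists because
$f(\vec x+\vec e)-f(\vec x)$ takes only finitely many values. As $n\leq L$, we
can cover $[L]^d$ by at most $(2L/n)^d$ cubes of side $n$, and in one of them
$A$ has density at least $2^{-d}\delta=2\eta$. Hence
$2\eta\leq\phi_i\leq1+\eta$ for every $i$. Thus $\phi_0-\phi_s\leq1$, and some
$i<s$ satisfies
\begin{equation}\label{equation:scale}
\phi_i-\phi_{i+1}\leq\frac1s\leq\frac{\eta}{R^2}.
\end{equation}

Put $w=R^i$. Take a cube of side $Rw$ with energy $\phi_{i+1}$ and partition it
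into translates of $[Rw]\times[w]^{d-1}$. By \eqref{equation:variance}, one of
these boxes, call it $T$, has $\Phi(T)\geq\phi_{i+1}\geq2\eta$. The density of
$A$ in $T$ is then at least $\eta$, so $Y=A\cap T$ has at least $\eta Rw^d$
elements.

It remains to enclose $f(T)$ in a cylinder. Partition $T$ into cubes
$Q_0,\dots,Q_{R-1}$ of side $w$, where $Q_j=Q_0+jw\vec e$. Each has energy at
most $\phi_i$, so \eqref{equation:variance} and \eqref{equation:scale} give
$\sum_j\|\vec v(Q_j)-\vec v(T)\|_2^2\leq M^2/R$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{equation:slopes}
\sum_{j=0}^{R-1}\|\vec v(Q_j)-\vec v(T)\|_2\leq M .
\end{equation}
Let $F$ consist of the $w^{d-1}$ points of $Q_0$ with least first coordinate,
and for $0\leq j\leq R$ let $\vec c_j$ be the average of $f$ over $F+jw\vec e$.
The sum defining $\vec v(Q_j)$ telescopes in the direction $\vec e$, giving
$w\,\vec v(Q_j)=\vec c_{j+1}-\vec c_j$. By \eqref{equation:slopes}, therefore,
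\[
\|\vec c_j-\vec c_0-jw\,\vec v(T)\|_2
=w\,\Big\|\sum_{l<j}\big(\vec v(Q_l)-\vec v(T)\big)\Big\|_2\leq Mw .
\]
Now let $\vec x\in Q_j$. The cube $Q_j$ contains $F+jw\vec e$ and has diameter
at most $dw$, so $\|f(\vec x)-\vec c_j\|_2\leq dMw$. Consequently
\[
\|f(\vec x)-\vec c_0-jw\,\vec v(T)\|_2\leq r,\qquad\text{where }r=(d+1)Mw .
\]
Write $\vec v(T)=\lambda\vec u$ with $\|\vec u\|_\infty=1$ and
$0\leq\lambda\leq M$ (if $\vec v(T)=\vec 0$, any such $\vec u$ will do). Since
$0\leq jw\lambda\leq Rr$, we conclude that
$f(\vec x)\in K(\vec c_0,\vec u,r)$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:A} from Lemma~\ref{lemma:tube}}
\label{section:conclusion}

The second ingredient is a covering estimate. It plays the role of the count of
lines in \cite[Section 5]{MR16}; for estimates of this kind in general
symmetric convex bodies, see \cite{BCV19}.

\begin{Lemma}\label{lemma:cover}
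Every cylinder of radius $r$ can be covered by at most $7^{d+1}(Nr)^d$ lines.
\end{Lemma}

We first check that this suffices. Take $w$ and $Y$ from
Lemma~\ref{lemma:tube}, and cover $f(Y)$ by lines using
Lemma~\ref{lemma:cover} with $r=(d+1)Mw$. By the pigeonhole principle and
\eqref{equation:parameters}, one of the lines contains the images of at least
\[
\frac{\eta N^{d+1}w^d}{7^{d+1}\big(N(d+1)Mw\big)^d}
=\frac{\eta N}{7^{d+1}(d+1)^dM^d}\geq k
\]
points of $Y\subset A$. This gives Theorem~\ref{theorem:finite}, and with it
Theorem~\ref{theorem:A}.

\begin{proof}[Proof of Lemma~\ref{lemma:cover}]
Let $K=K(\vec c,\vec u,r)$ and $K'=K(\vec c,\vec u,2r)$. Every $t\in[0,2Rr]$ is
within $r$ of one of the $R$ numbers $r,3r,\dots,(2R-1)r$. Hence $K'$ is
covered by $R$ balls of radius $3r$ in the maximum norm, and
\begin{equation}\label{equation:size}
|K'|\leq R(6r+1)^{d+1}\leq(7Nr)^{d+1}.
\end{equation}

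Next we recall Dirichlet's argument. One coordinate of $\vec u$ is $\pm1$. For
each of the $N^d+1$ vectors $\vec 0,\vec u,2\vec u,\dots,N^d\vec u$, the
fractional parts of the other $d$ coordinates form a point of $[0,1)^d$. Split
$[0,1)^d$ into $N^d$ translates of $[0,1/N)^d$; two of these points lie in the
same translate. Subtracting, we obtain $q\in[N^d]$ and $\vec p\in\Z^{d+1}$ with
\[
\|\vec p-q\vec u\|_\infty<1/N .
\]
Here $\vec p\neq\vec 0$, because $\|q\vec u\|_\infty=q\geq1$.

Cover $K$ by the lines of direction $\vec p$ that meet it. Given $\vec y\in K$,
choose $t\in[0,Rr]$ with $\|\vec y-\vec c-t\vec u\|_\infty\leq r$. For every
$j\in[Nr]$ we have
\[
\|\vec y+j\vec p-\vec c-(t+jq)\vec u\|_\infty\leq r+\frac jN\leq2r
\]
and $0\leq t+jq\leq Rr+N^{d+1}r=2Rr$, so that $\vec y+j\vec p\in K'$. Thus each
of our lines contains at least $Nr$ points of $K'$. Distinct parallel lines are
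disjoint, so by \eqref{equation:size} there are at most
$|K'|/(Nr)\leq7^{d+1}(Nr)^d$ of them.
\end{proof}

\end{document}
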